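\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\pr}{\operatorname{pr}}

\title{\textsc{Distortion and Dimension of Doubling Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Krauthgamer and Lee showed in 2003 that a tree metric with doubling constant $\lambda$ embeds into a Euclidean space with distortion and dimension depending only on $\lambda$. The work of Lee, Naor and Peres bounds the distortion by $O(\sqrt{\log\lambda})$, whereas binary trees only force $\sqrt{\log\log\lambda}$. We prove that the smaller order is the correct one, and that it is achieved in dimension $O(\log\lambda)$. More precisely, for every $p>1$, each such tree embeds into $\ell_p^{O(\log\lambda)}$ with a distortion that is within a constant factor of its least distortion in $L_p$, and that is $O((\log\log\lambda)^{1/\max(p,2)})$. As an application, the Euclidean distortion of a uniform random tree with $n$ vertices has order $\sqrt{\log\log\log n}$.
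\end{abstract}

\section{Introduction}

Let $\bbB_m$ be the complete binary tree of height $m$, equipped with its graph distance. For $p\in(1,\infty]$, write $\bar p=\max(p,2)$ and let $c_p(X)$ be the least distortion of an embedding of a metric space $X$ into an $L_p$ space. Bourgain \cite{Bou} (see also Matou\v{s}ek \cite{Mat}) proved that for each $p\in(1,\infty)$ there is $\beta_p>0$ such that
\begin{equation}\label{eq:bourgain}
c_p(\bbB_m)\ge \beta_p\,(\log m)^{1/\bar p},\qquad m\ge1 .
\end{equation}
Matou\v{s}ek \cite{Mat} then showed that no tree of the same size is much worse: a tree metric $X$ with $n$ points satisfies $c_p(X)=O((\log\log n)^{1/\bar p})$.

Gupta, Krauthgamer \& Lee \cite{GKL} discovered that the number of points can be replaced by the doubling constant $\lambda$. They proved that a doubling tree embeds into $\ell_p^k$ with distortion and dimension bounded in terms of $\lambda$ alone. Other proofs were given by Lee, Naor \& Peres \cite{LNP} and by Gupta \& Talwar \cite{GT}. The best bound on the distortion that we know of, even with no constraint on the dimension, is $O((\log\lambda)^{1/\bar p})$. It follows from \cite{LNP}, Theorem 2.1, since $\bbB_m$ can embed with distortion $2$ into a $\lambda$-doubling space only if $m=O(\log\lambda)$. The lower bound given by \eqref{eq:bourgain} has order $(\log\log\lambda)^{1/\bar p}$.

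This leaves two questions. What is the true dependence of the distortion on $\lambda$? And can the least distortion be attained, up to a constant factor, in dimension $O(\log\lambda)$? The second question is the case of trees in the sharp form of the Lang--Plaut problem (see Remark \ref{rem:LP}). We answer both, for every $p>1$, and we deduce the order of the distortion of large random trees. We first fix the terminology.

\paragraph{Distortion and doubling constant.}
A map $f$ from a metric space $(X,d)$ to a metric space $(Y,d_Y)$ has \emph{distortion} at most $D$ if there is $a>0$ such that $a\,d(x,y)\le d_Y(f(x),f(y))\le aD\,d(x,y)$ for all $x,y\in X$. The space $\ell_p^k$ is $\bbR^k$ with the $p$-norm.

Let $\lambda\ge2$. We say that $X$ is \emph{$\lambda$-doubling} if each closed ball of $X$ is covered by at most $\lambda$ closed balls of half its radius. A set is \emph{$r$-separated} if its points are at mutual distances at least $r$. In a $\lambda$-doubling space, for $0<r\le R$,
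\begin{equation}\label{eq:packing}
\text{an $r$-separated subset of a ball of radius $R$ has at most }\lambda^{\lceil\log_2(R/r)\rceil+2}\text{ points.}
\end{equation}
Conversely, if for every $R$ the $R/2$-separated subsets of balls of radius $R$ have at most $M$ points, then the space is $M$-doubling. It follows that a space which embeds with bounded distortion into a $\lambda$-doubling space is $\lambda^{O(1)}$-doubling. The letter $C$ denotes a universal constant and $C_p$ a constant depending only on $p$. Both may change from line to line.

\paragraph{Tree metrics.}
A \emph{real tree} is a metric space in which any two points $x,y$ are the ends of a unique arc $[x,y]$, this arc being isometric to an interval. A \emph{tree metric} is any subset of a real tree. A \emph{weighted tree} is a finite graph-theoretic tree with positive edge lengths, and we equip its vertex set with the path distance. Replacing the edges by intervals gives a real tree, which we call a \emph{finite real tree}.

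\paragraph{Random trees.}
Let $\xi$ be a random variable with values in $\{0,1,2,\dots\}$ such that
\begin{equation}\label{eq:xi}
\bE[\xi]=1,\qquad \bP(\xi=1)<1,\qquad \bE[e^{\theta\xi}]<\infty\ \text{ for some }\theta>0 .
\end{equation}
We denote by $T_n$ the Galton--Watson tree with offspring variable $\xi$, conditioned to have $n$ vertices and equipped with its graph distance. We only consider those $n$ for which the conditioning makes sense. The Poisson law gives the uniform labelled tree and the geometric law gives the uniform plane tree; see Janson \cite{Jan}.

\medskip
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\lambda\ge2$, let $X$ be a $\lambda$-doubling tree metric and let $p\in(1,\infty]$. Then $X$ embeds into $\ell_p^k$, for some $k\le C\log\lambda$, with distortion at most
\begin{equation}\label{eq:main}
\min\Big\{\,C_p\,c_p(X)\ ,\ C\big(\log\log(4\lambda)\big)^{1/\bar p}\,\Big\}.
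\end{equation}
\end{thm}

\begin{cor}\label{cor:random}
Assume \eqref{eq:xi} and let $p\in(1,\infty)$. There is a constant $A$, depending on $p$ and on the law of $\xi$, such that with probability tending to $1$,
\[
A^{-1}(\log\log\log n)^{1/\bar p}\le c_p(T_n)\le A\,(\log\log\log n)^{1/\bar p},
\]
and the upper bound is achieved by an embedding into $\ell_p^k$ with $k\le A\log\log n$.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} is optimal up to constants depending on $p$. For the distortion, apply \eqref{eq:bourgain} with $m=\lfloor\log_2\lambda\rfloor-1$: the tree $\bbB_m$ has fewer than $\lambda$ vertices, so it is $\lambda$-doubling. For the dimension, let $X$ be the star with $\lfloor\lambda\rfloor$ vertices and unit edges. Then $c_p(X)\le2$, while a comparison of volumes shows that distortion $D$ in dimension $k$ requires $(2D+1)^k\ge\lfloor\lambda\rfloor$.
\end{rem}

\begin{rem}\label{rem:LP}
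Lang \& Plaut \cite{LP} asked whether every doubling subset of Hilbert space has a bi-Lipschitz embedding into some $\bbR^k$; see also \cite{GKL}. The sharp form of the problem asks for distortion $O(1)$ and dimension $O(\log\lambda)$; see Naor \& Ren \cite{NR}. A counterexample to the general question is given in the recent preprint \cite{OAI}, and counterexamples in $L_p$, $p>2$, were found in \cite{LN,BGN}. Theorem \ref{thm:main} shows that the sharp form holds, for every $p>1$, for the subsets of $L_p$ that are within bounded distortion of a tree metric.
\end{rem}

\begin{rem}
An $n$-point space is $n$-doubling. Hence Matou\v{s}ek's bound is attained in $\ell_p^{O(\log n)}$. For $p\le2$ this also follows from the Johnson--Lindenstrauss lemma, but we have not found it in the literature for $2<p<\infty$. We do not consider $p=1$, where trees embed isometrically and only the dimension is at stake. For $n$-point trees, that case is treated by Lee, de Mesmay \& Moharrami \cite{LMM}.
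\end{rem}

The proof has two parts. We cut a doubling tree into pieces with $\lambda^{O(1)}$ leaves, in such a way that each distance is essentially carried by a bounded number of pieces. We then embed each piece in logarithmic dimension, by a non-contracting map whose image has diameter comparable to that of the piece, however large its Lipschitz constant is. This last property allows all the pieces to share the same coordinates.

\section{Preliminaries}

Let $T$ be a finite real tree with root $\rho$. We write $x\preceq y$ if $x\in[\rho,y]$, and we then call $[x,y]$ a \emph{vertical segment}. The last common ancestor of $x$ and $y$ is $x\wedge y$. A \emph{tip} is a maximal point for $\preceq$. A \emph{subtree} is a nonempty closed connected subset $S$ of $T$. It is rooted at its point $\rho_S$ closest to $\rho$, and its \emph{height} is $\Gamma(S)=\max_{x\in S}d(\rho_S,x)$.

\paragraph{Filling in the edges.}
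The real tree associated with a doubling weighted tree can have an arbitrarily large doubling constant, as a star with edge lengths $2,4,\dots,2^n$ shows. Gupta \& Talwar \cite{GT} remove this obstacle by adding vertices. We need to keep the vertex set, in order to control $c_p$. As in \cite{CGMZ,GT}, we move the ends of long edges and then count the long edges near each point.

\begin{lem}\label{lem:rewire}
Let $(V,d)$ be a $\lambda$-doubling weighted tree. There is a weighted tree on $V$ whose distance $d'$ satisfies $\frac23d\le d'\le2d$ and whose associated real tree is $\lambda^C$-doubling.
\end{lem}

\begin{proof}
Choose a root $o\in V$. For $v\ne o$, let $v^-$ be the parent of $v$ and set $\ell(v)=d(v,v^-)$. Set $\ell(o)=0$. The path between two distinct vertices contains the parent edge of one of them, so
\begin{equation}\label{eq:sep}
d(v,w)\ge\min(\ell(v),\ell(w)),\qquad v\ne w .
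\end{equation}
For $v\ne o$, let $v^*$ be a vertex that maximizes
\[
s_v(w)=\ell(w)\,\mathbf 1_{\{\ell(w)\le\ell(v)/8\}}-\tfrac14\,d(w,v^-),\qquad w\in V.
\]
Since $s_v(v^*)\ge s_v(v^-)\ge0$, we have $d(v^*,v^-)\le\ell(v)/2$. The new graph has, for each $v\ne o$, an edge $\{v,v^*\}$ of length $\ell(v)$. As $d(v,v^*)\le\frac32\ell(v)$, its path distance $d'$ satisfies $d\le\frac32d'$.

The old path from $v^*$ to $v^-$ has length at most $\ell(v)/2$, so all its edges are shorter than $\ell(v)$. By induction on $\ell(v)$ we get $d'(v,v^-)\le\ell(v)+2d(v^*,v^-)\le2\ell(v)$. Thus $d'\le2d$. In particular the new graph is connected, and since it has $\#V-1$ edges, it is a tree.

For $x\in V$ and $r>0$, set $W=\{v:\ell(v)\ge r,\ d(x,v^*)\le r\}$. We claim that
\begin{equation}\label{eq:long}
\#W\le3\lambda^6 .
\end{equation}
Let $u,v\in W$ satisfy $8r\le\ell(u)\le\ell(v)/8$. Then $d(u,v^*)\le\frac32\ell(u)+2r\le2\ell(u)$, and the inequality $s_v(v^*)\ge s_v(u)$ gives
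\[
\ell(v^*)\,\mathbf 1_{\{\ell(v^*)\le\ell(v)/8\}}\ge\ell(u)-\tfrac14d(u,v^*)\ge\tfrac12\ell(u).
\]
Hence $\ell(u)/2\le\ell(v^*)\le\ell(v)/8$. Suppose now that $v_1,v_2,v_3\in W$ satisfy $\ell(v_1)\ge8r$, $\ell(v_2)\ge8\ell(v_1)$ and $\ell(v_3)\ge8\ell(v_2)$. Then
\[
4r\le\ell(v_2^*)\le\ell(v_2)/8<\ell(v_2)/2\le\ell(v_3^*).
\]
So $v_2^*\ne v_3^*$, and $d(v_2^*,v_3^*)\ge4r$ by \eqref{eq:sep}. This is impossible, as both points are within distance $r$ of $x$. Therefore the values of $\ell$ on $W$ are covered by three intervals $[a,8a)$ with $a\ge r$. The vertices of $W$ corresponding to such an interval are $a$-separated and lie within distance $13a$ of $x$. Now \eqref{eq:long} follows from \eqref{eq:packing}.

Finally, let $Y$ be an $R/2$-separated subset of a ball of radius $R$ in the new real tree. An edge contains at most $5$ points of $Y$, so we may assume that the ball contains a vertex $x$. To each point of $Y$ that is within $d'$-distance $R/8$ of a vertex, assign such a vertex. For the distance $d$, these vertices are $R/8$-separated and within $4R$ of $x$, so there are at most $\lambda^7$ of them. Every other point of $Y$ lies on an edge $\{v,v^*\}$ with $\ell(v)\ge R/4$, one of whose ends is within $d$-distance $3R$ of $x$. By \eqref{eq:sep} and \eqref{eq:packing}, this end is $v$ for at most $\lambda^6$ edges. Covering the $d$-ball of radius $3R$ by $\lambda^4$ balls of radius $R/4$ and using \eqref{eq:long}, we see that it is $v^*$ for at most $3\lambda^{10}$ edges. Hence $\#Y\le\lambda^C$.
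\end{proof}

\paragraph{Levels and colourings.}
Let $S$ be a rooted finite real tree with at most $N$ tips. Let $n(x)$ be the number of tips $y$ of $S$ such that $x\preceq y$. The \emph{level} of $x\in S$ is
\[
I(x)=\lfloor\log_2(N/n(x))\rfloor\in\{0,\dots,L\},\qquad L=\lfloor\log_2N\rfloor .
\]
It is nondecreasing for $\preceq$. For every $x\in S$ and every integer $b\ge0$,
\begin{equation}\label{eq:kraft}
\text{$x$ has fewer than $2^{b+1}$ pairwise incomparable descendants of level at most $I(x)+b$.}
\end{equation}
Indeed, each such descendant $y$ has $n(y)>N2^{-I(x)-b-1}$, and these numbers add up to at most $n(x)\le N2^{-I(x)}$.

A \emph{colouring} of a rooted finite real tree $T$ is a partition of $T\setminus\{\rho\}$ into finitely many half-open vertical segments $(a,b]$, $a\prec b$, called \emph{colours}. The \emph{age} of a point $x$ of the colour $(a,b]$ is $\alpha(x)=d(a,x)$. For $\delta\in(0,1]$, the colouring is \emph{$\delta$-regular} if, for every $r>0$ and every vertical segment of length $r$, the points of that segment with age at least $\delta r$ have total length at least $r/12$.

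The next lemma restates known results. The first colouring is a form of the caterpillar decomposition of \cite{LMS,Mat}, and the second one comes from \cite{LNP}.

\begin{lem}\label{lem:colour}
\textup{(i)} A rooted finite real tree with at most $N$ tips has a $\delta$-regular colouring with $\delta=1/(2+2\log_2N)$.

\textup{(ii)} Let $p\in(1,\infty)$ and let $V$ be a weighted tree. The associated real tree has a root and a $\delta$-regular colouring such that $(\log(2/\delta))^{1/\bar p}\le C_p\,c_p(V)$.
\end{lem}

\begin{proof}
(i) Remove the root and take as colours the connected components of the level sets of $I$. The function $I$ is constant on each half-open edge $(u,v]$, and each component is totally ordered by \eqref{eq:kraft} with $b=0$. So this is a colouring. A vertical segment of length $r$ meets at most $L+1$ colours. Its points of age less than $\delta r$ thus have total length at most $(L+1)\delta r\le r/2$.

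(ii) Consider a partition of the edges of a rooted weighted tree into vertical paths. It is called \emph{$\eta$-strong} if, for all vertices $u,v$, at least half of the length of $[u,v]$ is covered by classes whose intersection with $[u,v]$ has length at least $\eta\,d(u,v)$. Lee, Naor \& Peres prove that $V$, once rooted, has an $\eta$-strong partition with $\eta\in(0,1)$ and $(\log(2/\eta))^{1/\bar p}\le C_p\,c_p(V)$; see \cite{LNP}, Section 1.1, formula (3).

We check that the corresponding colouring is $\eta/6$-regular. A vertical segment of length $r$ is the union of at most three parts, each of which lies in one edge or joins two vertices. One part has length at least $r/3$. In both cases, at least half of this part is covered by segments of distinct colours, each of length at least $\eta r/3$. The upper halves of these segments have total length at least $r/12$, and their points have age at least $\eta r/6$.
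\end{proof}

\paragraph{Spines and cores.}
A \emph{spine} of a subtree $S$ is a segment from $\rho_S$ to a point of $S$ at distance $\Gamma(S)$ from $\rho_S$. Cutting a tree along a spine and controlling the heights of the remaining subtrees is a standard operation on random real trees, where it corresponds to Williams' decomposition; see Abraham \& Delmas \cite{AD} and Wang \cite{Wang}. We repeat this operation until every remaining subtree is short compared with its distance from the root.

Fix $\varepsilon\in(0,1/2]$ and a rooted finite real tree $T$ that is not a single point. A \emph{branch} is either $T$ itself or, for some $z\in T$, the closure of a component of $T\setminus\{z\}$ that does not contain $\rho$. In the second case its root is $z$.

The \emph{core} $Q(B)$ of a branch $B$ is built as follows. Start from $Q=\{\rho_B\}$. The closures of the components of $B\setminus Q$ are branches. As long as one of them, say $B'$, satisfies $\Gamma(B')>\varepsilon\,d(\rho_B,\rho_{B'})$, add a spine of $B'$ to $Q$. There is at least one step, and each step adds a new tip of $T$, so the procedure stops. The final set is $Q(B)$. The closures of the components of $B\setminus Q(B)$ are the \emph{children} of $B$. By construction,
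\begin{equation}\label{eq:child}
\Gamma(B')\le\varepsilon\,d(\rho_B,\rho_{B'})\qquad\text{for every child $B'$ of $B$.}
\end{equation}

We say that $T$ has generation $0$, and that the children of a branch of generation $g$ have generation $g+1$. From now on we only consider these branches. They are finitely many, because a child has fewer tips than its parent. Each edge of $T$ lies in exactly one core. If $B\ne B'$ have the same generation, then $B'$ does not meet $B\setminus\{\rho_B\}$, and every path from $B$ to $B'$ goes through $\rho_B$ and $\rho_{B'}$.

For $x\in T$, let $t_g(x)$ be the length of the part of $[\rho,x]$ that lies in cores of generation $g$. For a branch $B$ and $R>0$, let $Q(B,R)$ be the smallest subtree that contains $\rho_B$ and
\begin{equation}\label{eq:annulus}
\{x\in Q(B):\ R/4\le d(\rho_B,x)\le4R\}.
\end{equation}

\begin{lem}\label{lem:core}
For all $x\in T$ and $g\ge0$,
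\begin{equation}\label{eq:decay}
\sum_{n>g}t_n(x)\le\varepsilon\,t_g(x).
\end{equation}
Moreover, if $T$ is $\lambda$-doubling, then each $Q(B,R)$ has at most $\lambda^{\lceil\log_2(40/\varepsilon)\rceil+2}$ tips.
\end{lem}

\begin{proof}
If the sum in \eqref{eq:decay} is positive, then $x$ lies in a child $B'$ of a branch $B$ of generation $g$. The sum equals $d(\rho_{B'},x)\le\Gamma(B')$, and $t_g(x)=d(\rho_B,\rho_{B'})$. So \eqref{eq:decay} follows from \eqref{eq:child}.

For the second statement we may assume that the set \eqref{eq:annulus} is not empty. The tips of $Q(B,R)$ then belong to this set. Being incomparable, they lie on distinct half-open spines $(a,b]$ of the construction of $Q(B)$. Each of these spines satisfies
\[
d(\rho_B,a)\le4R,\qquad d(a,b)>\varepsilon\,d(\rho_B,a),\qquad d(\rho_B,a)+d(a,b)\ge R/4 .
\]
Hence $d(a,b)\ge\varepsilon R/8$. Mark the point of $(a,b]$ at distance $\varepsilon R/8$ from $a$. The path between two marks goes through the lower end of the spine that was added later. The marks are therefore $\varepsilon R/8$-separated. They lie within distance $5R$ of $\rho_B$, and we conclude by \eqref{eq:packing}.
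\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\paragraph{Trees with few tips.}
We first embed the pieces. The construction uses three known devices. Short colours are discarded, as in \cite{Mat,LNP}. Random code words are given a length proportional to the logarithm of a ratio of subtree sizes, an idea discussed in \cite{LMM}. Scales are grouped in residue classes, as in Assouad \cite{Ass}. The property that we need in addition to a bound on the distortion is \eqref{eq:bounded}, in which the constant does not depend on $\delta$.

\begin{lem}\label{lem:few}
There is a universal constant $K\ge1$ with the following property. Let $p\in[2,\infty]$ and $N\ge2$. Let $T$ be a rooted finite real tree with a $\delta$-regular colouring, and let $S$ be a subtree with at most $N$ tips. Then there is a map $f:S\to\ell_p^k$, with $k\le C\log N$, such that for all $x,y\in S$,
\begin{gather}
d(x,y)\le\|f(x)-f(y)\|\le C\,(\log(2/\delta))^{1/p}\,d(x,y),\label{eq:bilip}\\
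\|f(x)\|\le K\,d(\rho_S,x).\label{eq:bounded}
\end{gather}
\end{lem}

\begin{proof}
For $x\in S$, set $h(x)=d(\rho_S,x)$. For $t\in[0,h(x)]$, let $x(t)$ be the ancestor of $x$ in $S$ at height $t$. Levels are computed in $S$ and ages in $T$. Let $E_0$ be the $\ell_p$ space with coordinates indexed by $\{1,\dots,L\}\times\{1,\dots,16\}$. The first index of a coordinate is called its level.

\smallskip\noindent\emph{Step 1: code words.}
Let $j\in\bbZ$, $r=2^j$, and let $i\ge0$ be an integer. We call $[ir,(i+2)r]$ the \emph{window} of $(j,i)$. Fix $z\in S$ at height $ir$, and consider its descendants $y$ in $S$ at height $(i+2)r$. Set $b(y)=I(y)-I(z)$. The \emph{block} of $y$ consists of the $16b(y)$ coordinates whose level lies in $(I(z),I(y)]$.

If $b(y)=0$, put $v_{j,i}(y)=0$. Otherwise, $v_{j,i}(y)$ will be a unit vector of $E_0$, with entries $\pm(16b(y))^{-1/p}$ on the block of $y$ and $0$ elsewhere. We claim that the signs can be chosen so that
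\begin{equation}\label{eq:code}
\|a\,v_{j,i}(y)-a'\,v_{j,i}(y')\|\ge\tfrac13\max(a,a'),\qquad a,a'\ge0,
\end{equation}
for any two distinct such descendants $y,y'$ of $z$ with nonempty blocks.

Treat these points in nondecreasing order of $b(y)$. When we reach $y$, with $b=b(y)\ge1$, fewer than $2^{b+1}$ points have been treated, by \eqref{eq:kraft}. Choose the signs of $y$ independently and uniformly, and let $y'$ be an earlier point. On each coordinate of the block of $y$, the product of the entries of the two vectors is nonpositive with probability at least $1/2$. By Hoeffding's inequality, the probability that this happens on fewer than $4b$ coordinates is at most $e^{-2b}$. Since $2^{b+1}e^{-2b}<1$, some choice of signs gives at least $4b$ such coordinates for every earlier $y'$. The left side of \eqref{eq:code} is then at least $4^{-1/p}a\ge a/2$. It is also at least $a'-a$, by the triangle inequality. These two bounds imply \eqref{eq:code}.

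Since $I$ is nondecreasing, code words attached to disjoint windows along one ancestral line have disjoint supports.

\smallskip\noindent\emph{Step 2: the map.}
For $x\in S$, with $r=2^j$, set
\begin{align*}
a_{j,i}(x)&=\Leb\big\{t\in[(i+3)r,(i+4)r):\ t\le h(x),\ \delta r\le\alpha(x(t))\le4r\big\},\\
g_{j,i}(x)&=a_{j,i}(x)\;v_{j,i}\big(x((i+2)r)\big),
\end{align*}
where $g_{j,i}(x)=0$ if $h(x)\le(i+3)r$. For $q\in\bbZ/14\bbZ$ and $s\in\bbZ/20\bbZ$, set
\[
g_j^q=\sum_{i\equiv q\ (\mathrm{mod}\ 14)}g_{j,i},\qquad\qquad
G^{s,q}=\sum_{j\equiv s\ (\mathrm{mod}\ 20)}g_j^q .
\]
Let $w\preceq x$ in $S$ and let $\ell\ge\max(r,d(w,x))$. The vector $g_j^q(x)-g_j^q(w)$ is a combination of at most $\ell/r+2\le3\ell/r$ code words. They have disjoint supports, and their coefficients lie in $[0,r]$. As $p\ge2$, this gives
\begin{equation}\label{eq:incr}
\|g_j^q(x)-g_j^q(w)\|\le r\,(3\ell/r)^{1/p}\le(3\ell\,2^j)^{1/2}.
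\end{equation}
Take $w=\rho_S$ and $\ell=h(x)$, and note that $g_j^q(x)=0$ if $2^j>h(x)$. We find that the series defining $G^{s,q}$ converges, and that $\|G^{s,q}(x)\|\le6h(x)$.

We also define $P:S\to\ell_p^{L+1}$ by
\[
P_u(x)=\Leb\{t\in[0,h(x)]:I(x(t))=u\},\qquad0\le u\le L .
\]
This map is $1$-Lipschitz and $\|P(x)\|\le h(x)$. Let $f$ be $1728$ times the $\ell_p$-direct sum of $h$, $P$ and the $280$ maps $G^{s,q}$. The bound on the dimension and \eqref{eq:bounded} are now clear.

\smallskip\noindent\emph{Step 3: the upper bound in \eqref{eq:bilip}.}
We have $G^{s,q}(x)=\int_0^{h(x)}\gamma(x(t))\,dt$, where $\gamma(z)$ is the sum of the code words $v_{j,i}(z((i+2)2^j))$ over the pairs $(j,i)$ in the class $(s,q)$ such that
\[
(i+3)2^j\le h(z)<(i+4)2^j\qquad\text{and}\qquad\delta2^j\le\alpha(z)\le4\cdot2^j .
\]
The second condition holds for at most $\log_2(8/\delta)$ values of $j$. For each of them, the first condition holds for at most one $i$, and the window of $(j,i)$ is then contained in $(h(z)-2^{j+2},h(z)-2^j]$. These intervals are disjoint for distinct $j\equiv s$. Hence the code words have disjoint supports, and $\|\gamma(z)\|\le(\log_2(8/\delta))^{1/p}$. Integrating along $[x\wedge y,x]$ and $[x\wedge y,y]$ gives the upper bound.

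\smallskip\noindent\emph{Step 4: the lower bound in \eqref{eq:bilip}.}
Let $x\ne y$ and $w=x\wedge y$. Let $\ell\le\ell'$ be the two distances $d(w,x)$ and $d(w,y)$. If $\ell'\ge2\ell$, then $|h(x)-h(y)|\ge d(x,y)/3$ and we are done. Assume that $\ell'<2\ell$. Choose $r=2^j$ and $i$ such that
\[
4r\le\ell<8r,\qquad ir\le h(w)<(i+1)r .
\]
Then $\ell'<16r$, $d(x,y)<24r$, and both $h(x)$ and $h(y)$ lie in $[(i+4)r,(i+17)r)$. As $1728=24\cdot72$, it suffices to show that $P$ or one of the maps $G^{s,q}$ separates $x$ from $y$ by at least $r/72$. Set
\[
z=w(ir),\qquad u=I(z),\qquad x'=x((i+2)r),\qquad y'=y((i+2)r).
\]
The points $x'$ and $y'$ are distinct descendants of $z$.

Suppose first that $I(x')=u$. Then $I=u$ on $[w,x']$. The points of $(w,y]$ are incomparable with $x'$, so their level exceeds $u$, by \eqref{eq:kraft} with $b=0$. Thus $P_u(x)-P_u(y)\ge d(w,x')\ge r$. The case $I(y')=u$ is symmetric.

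Suppose now that $x'$ and $y'$ both have nonempty blocks. The colour containing $w$, if there is one, meets at most one of $(w,x]$ and $(w,y]$. By symmetry, assume that it does not meet $(w,x]$. Then $\alpha(x(t))\le t-h(w)\le4r$ for $t\in[(i+3)r,(i+4)r)$. Since the colouring is $\delta$-regular, $a_{j,i}(x)\ge r/12$. By \eqref{eq:code},
\begin{equation}\label{eq:signal}
\|g_{j,i}(x)-g_{j,i}(y)\|\ge r/36 .
\end{equation}
Let $\Pi$ be the projection of $E_0$ onto the coordinates of level greater than $u$. It fixes the vector in \eqref{eq:signal}, and it annihilates $g_{j',i'}(x)$ and $g_{j',i'}(y)$ whenever the window of $(j',i')$ ends at or below height $ir$. Let $(s,q)$ be the class of $(j,i)$. We examine the other pairs $(j',i')$ in this class.
\begin{enumerate}
\item[(i)] Let $j'=j$. If $i'\le i-14$, the window ends below $ir$. If $i'\ge i+14$, then $(i'+3)r\ge(i+17)r$, so $g_{j,i'}$ vanishes at $x$ and at $y$.
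\item[(ii)] Let $j'>j$, so that $r'=2^{j'}\ge2^{20}r$. If $g_{j',i'}$ is nonzero at $x$ or at $y$, then $(i'+3)r'<(i+17)r$. Hence $(i'+2)r'<ir$, and the window again ends below $ir$.
\item[(iii)] For $j'<j$, apply \eqref{eq:incr} to $w\preceq x$ and to $w\preceq y$, with $16r$ in place of $\ell$. The total contribution of these terms has norm at most
\[
\sum_{n\ge1}2\,(48\,r^2\,2^{-20n})^{1/2}\le\frac{14\,r}{1023}<\frac r{72}.
\]
\end{enumerate}
It follows that $\|\Pi(G^{s,q}(x)-G^{s,q}(y))\|\ge r/36-r/72=r/72$, as required.
\end{proof}

\paragraph{Gluing the pieces.}
Within one core we glue over dyadic annuli, by a classical method (see for instance Baudier \& Lancien \cite{BL}). Different cores are then combined by means of \eqref{eq:decay}. The constant $K$ is the one in Lemma \ref{lem:few}.

\begin{lem}\label{lem:glue}
Let $T$ be a $\lambda$-doubling rooted finite real tree. Set $\varepsilon=1/(64K)$ and $N=\lambda^{\lceil\log_2(40/\varepsilon)\rceil+2}$. Let $E$ be a normed space of finite dimension at least $\log_2N$, and let $D\ge1$. Assume that every subtree $S$ with at most $N$ tips has a map $f_S:S\to E$ such that
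\[
d(x,y)\le\|f_S(x)-f_S(y)\|\le D\,d(x,y),\qquad\|f_S(x)\|\le K\,d(\rho_S,x),\qquad x,y\in S.
\]
Then $T$ embeds with distortion at most $32(D+16K)$ into $\bbR^2\times E^{16}$, equipped with the maximum of the norms of the factors.
\end{lem}

\begin{proof}
All products carry the maximum norm. We use the branches and cores of parameter $\varepsilon$.

\smallskip\noindent\emph{Step 1: labels.}
Fix $j\in\bbZ$. Two distinct branches of the same generation are \emph{$j$-neighbours} if both have height at least $2^{j-1}$ and their roots are at distance at most $2^{j+1}$. In a branch $B$ of height at least $2^{j-1}$ and in each of its $j$-neighbours, pick a point at distance $2^{j-1}$ from the root of that branch. These points are $2^j$-separated and lie within distance $2^{j+2}$ of $\rho_B$. By \eqref{eq:packing}, $B$ has at most $\lambda^4-1\le N-1$ such neighbours.

By a comparison of volumes, the unit ball of $E$ contains a $1/2$-separated set of at least $2^{\dim E}\ge N$ points. We can therefore choose greedily a vector $u_{B,j}$ in this set for each branch $B$, in such a way that
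\begin{equation}\label{eq:label}
\|u_{B,j}-u_{B',j}\|\ge1/2\qquad\text{whenever $B$ and $B'$ are $j$-neighbours.}
\end{equation}

\smallskip\noindent\emph{Step 2: one core.}
Let $\varphi:[0,\infty)\to[0,1]$ be a $4$-Lipschitz function that equals $1$ on $[1/2,2]$ and vanishes outside $(1/4,4)$. Fix a branch $B$ and write $|x|=d(\rho_B,x)$ for $x\in Q(B)$. By Lemma \ref{lem:core}, the subtree $Q(B,2^j)$ has at most $N$ tips. Define $\psi_j:Q(B)\to E^2$ by
\[
\psi_j(x)=\varphi(2^{-j}|x|)\,\big(f_{Q(B,2^j)}(x),\ 2^ju_{B,j}\big)
\]
if $2^{j-2}\le|x|\le2^{j+2}$, and by $\psi_j(x)=0$ otherwise. On this annulus, $\|\psi_j(x)\|\le4K|x|$ and $\psi_j$ is Lipschitz with constant $D+(4\cdot2^{-j})(K2^{j+2})=D+16K$. Moreover, $\psi_j$ vanishes where $|x|=2^{j\pm2}$. Set
\[
H_B(x)=\Big(|x|,\ \Big(\sum_{j\equiv s\ (\mathrm{mod}\ 4)}\psi_j(x)\Big)_{0\le s\le3}\Big)\in\bbR\times E^8 .
\]
The intervals $(2^{j-2},2^{j+2})$ in one residue class are disjoint, and $Q(B)$ is a geodesic space. Hence $H_B$ is $(D+16K)$-Lipschitz and $\|H_B(x)\|\le4K|x|$. We need two lower bounds.
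\begin{enumerate}
\item[(a)] If $x,y\in Q(B)$, then $\|H_B(x)-H_B(y)\|\ge d(x,y)/3$.
\item[(b)] Let $B\ne B'$ have the same generation, let $x\in Q(B)$ and $y\in Q(B')$, and write $|y|=d(\rho_{B'},y)$. If $|y|\le|x|$ and $d(\rho_B,\rho_{B'})\le|x|$, then $\|H_B(x)-H_{B'}(y)\|\ge|x|/4$.
\end{enumerate}
In both statements we may assume that $|y|\le|x|$ and $|x|>0$. If $|y|\le|x|/2$, the first coordinate suffices, since $|x|-|y|\ge(|x|+|y|)/3$. Otherwise choose $j$ with $2^j\le|x|<2^{j+1}$. Then $\varphi(2^{-j}|x|)=\varphi(2^{-j}|y|)=1$, and the other terms in the class of $j$ vanish at both points. Now (a) holds because $f_{Q(B,2^j)}$ does not contract distances. In (b), the branches are $j$-neighbours, so \eqref{eq:label} gives the lower bound $2^{j-1}\ge|x|/4$.

\smallskip\noindent\emph{Step 3: all cores.}
Let $\pr_B:T\to Q(B)$ be the nearest point projection. Set
\[
H^g=\sum_{B\text{ of generation }g}H_B\circ\pr_B,\qquad\qquad
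F=\Big(\sum_{g\text{ even}}H^g,\ \sum_{g\text{ odd}}H^g\Big).
\]
On each edge of $T$, only one of the maps $\pr_B$ is not constant. So $F$ is $(D+16K)$-Lipschitz. The map $H_B\circ\pr_B$ vanishes outside $B\setminus\{\rho_B\}$. Hence at most one term of $H^g(x)$ is nonzero, and
\begin{equation}\label{eq:Hg}
t_g(x)\le\|H^g(x)\|\le4K\,t_g(x).
\end{equation}

Let $x\ne y$. Let $B$ be a branch containing both points, whose generation $g$ is as large as possible. For $n<g$, the map $H^n$ is constant on $B$. Set
\[
s=d(\pr_Bx,\pr_By),\qquad t=t_{g+1}(x),
\]
and assume by symmetry that $t\ge t_{g+1}(y)$. By \eqref{eq:decay}, both $x$ and $y$ are within distance $(1+\varepsilon)t$ of $Q(B)$. Thus $d(x,y)\le s+3t\le4\max(s,t)$. By \eqref{eq:decay} and \eqref{eq:Hg},
\[
\sum_{n\ge g+2}\big(\|H^n(x)\|+\|H^n(y)\|\big)\le8K\varepsilon t=t/8 .
\]
Consequently $\|F(x)-F(y)\|\ge M-t/8$, where
\[
M=\max\big(\|H^g(x)-H^g(y)\|,\ \|H^{g+1}(x)-H^{g+1}(y)\|\big).
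\]

We claim that $M\ge\max(s,t)/4$. By (a), $M\ge s/3$, so we may assume that $s<t$. If $t_{g+1}(y)=0$, then $M\ge t$ by \eqref{eq:Hg}. Otherwise $x$ and $y$ lie in children of $B$ with roots $\pr_Bx$ and $\pr_By$. These children are distinct, by the choice of $B$, and (b) gives $M\ge t/4$. This proves the claim. We conclude that $\|F(x)-F(y)\|\ge\max(s,t)/8\ge d(x,y)/32$.
\end{proof}

\paragraph{End of the proof.}
Assume first that $X$ is finite. Gupta \cite{Gup} proved that a finite tree metric is within distortion $8$ of a weighted tree whose vertices are the points of that metric. By Lemma \ref{lem:rewire}, $X$ is therefore within distortion $24$ of a weighted tree $V$ on the same points, whose real tree $T$ is $\lambda^C$-doubling. In particular, $c_p(V)\le24\,c_p(X)$. Let $N\le\lambda^C$ be the number given by Lemma \ref{lem:glue} for $T$.

We apply Lemma \ref{lem:few}, with exponent $\bar p$, to every subtree $S$ of $T$ with at most $N$ tips. There are two ways to do so.
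\begin{itemize}
\item We use on each $S$ its own colouring from Lemma \ref{lem:colour}\,(i). The Lipschitz constant in \eqref{eq:bilip} is then at most $D=C(\log\log(4\lambda))^{1/\bar p}$.
\item If $p<\infty$, we may instead use the root and the colouring of $T$ from Lemma \ref{lem:colour}\,(ii). The Lipschitz constant is then at most $D=C_p\,c_p(X)$.
\end{itemize}
For $p=\infty$ the first choice already gives a universal constant. Hence, for every $p$, we can take $D$ to be of the form \eqref{eq:main}. Lemma \ref{lem:glue} now applies with $E=\ell_{\bar p}^k$ and $\log_2N\le k\le C\log\lambda$. The maximum norm on $\bbR^2\times E^{16}$ is within a factor $18$ of the norm of $\ell_{\bar p}^{16k+2}$. This proves the theorem for finite $X$ and $p\ge2$.

For $1<p<2$ we have obtained an embedding into a Euclidean space. We compose it with a linear embedding of $\ell_2^m$ into $\ell_p^{Cm}$ with distortion at most $2$. Such an embedding exists for all $m\ge1$ and $p\in[1,2]$, by Figiel, Lindenstrauss \& Milman \cite{FLM}.

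Finally, let $X$ be arbitrary and fix $x_0\in X$. A finite set $Y$ with $x_0\in Y\subset X$ is $\lambda^C$-doubling and satisfies $c_p(Y)\le c_p(X)$. So all these sets embed into the same space $\ell_p^k$ with the required distortion. Normalize the embeddings so that they send $x_0$ to $0$, do not contract distances, and have Lipschitz constant at most \eqref{eq:main}. Closed balls of $\ell_p^k$ are compact, so by Tychonoff's theorem a subnet converges pointwise as $Y$ increases to $X$. The limit is the desired embedding. \qed

\section{Proof of Corollary \ref{cor:random}}

In this section, constants may depend on the law of $\xi$. Let $\tau$ be the unconditioned Galton--Watson tree, and let $q_r$ be the probability that its height is at least $r$. We use two classical estimates: there is $A_0$ such that, for all admissible $n$ and all integers $r\ge0$,
\begin{equation}\label{eq:GW}
\bP(\#\tau=n)\ge A_0^{-1}n^{-3/2},\qquad q_r\le\frac{A_0}{r+1}.
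\end{equation}
See \cite{Jan} for the first one and \cite{KNS} for the second one.

\paragraph{The upper bound.}
By Theorem \ref{thm:main}, it suffices to show that $T_n$ is $O(\log n)$-doubling with probability tending to $1$. For a vertex $v$ and integers $m,r\ge0$, let $Z_v(m,r)$ be the number of descendants $u$ of $v$ such that $d(v,u)=m$ and $u$ has a descendant at distance $r$ from $u$. Let $\phi$ be the generating function of $\xi$, and let $\phi_m$ be its $m$-th iterate. At the root $\rho$ of $\tau$, the branching property gives
\[
\bE\big[s^{Z_\rho(m,r)}\big]=\phi_m\big(1+(s-1)q_r\big),\qquad s\ge1 .
\]
By \eqref{eq:xi}, there are $A_1,x_0>0$ such that $\phi(1+x)\le1+x+A_1x^2$ for $x\in[0,x_0]$. An induction on $m$ shows that
\[
\phi_m(1+x)\le1+x+4A_1mx^2\le1+2x
\]
whenever $0\le2x\le x_0$ and $4A_1mx\le1$. By \eqref{eq:GW}, we can thus fix $s>1$ such that $\bE[s^{Z_\rho(m,r)}]\le1+x_0$ for all $m\le16(r+1)$. With $M=6/\log s$, Markov's inequality gives, for these $m$ and $r$,
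\[
\bP\big(Z_\rho(m,r)>M\log n\big)\le(1+x_0)\,n^{-6}.
\]
Given that $\#\tau\ge i$, the tree of descendants of the $i$-th vertex in depth-first order has the law of $\tau$. We take a union bound over $i,m,r\le n$ and divide by $\bP(\#\tau=n)$. It follows that, with probability $1-O(n^{-3/2})$,
\begin{equation}\label{eq:Z}
Z_v(m,r)\le M\log n\qquad\text{for all }v\in T_n,\ r\ge0,\ m\le16(r+1).
\end{equation}

Assume \eqref{eq:Z} and consider a ball of $T_n$ with centre $x$ and radius $R$. We may take $R$ to be a positive integer. Let $v$ be the ancestor of $x$ at distance $R$, or the root if there is no such ancestor. The ball consists of descendants of $v$ at distance at most $2R$ from $v$. Set $r=\lfloor R/4\rfloor$.

If $r=0$, the ball has at most $\sum_{m\le6}Z_v(m,0)\le7M\log n$ points. If $r\ge1$, then $2R\le16r$. A point $y$ of the ball is either within distance $r$ of $v$, or has an ancestor $u\succeq v$ such that $r\le d(u,y)<2r$ and $d(v,u)=ir$ for some $i\in\{0,\dots,16\}$. Such a vertex $u$ is counted by $Z_v(ir,r)$. Hence the ball is covered by at most $1+17M\log n$ balls of radius $2r\le R/2$, as required.

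\paragraph{The lower bound.}
By \eqref{eq:xi}, there is an integer $a\ge2$ such that $\kappa=\min(\bP(\xi=0),\bP(\xi=a))>0$. For large $n$, let $m$ be the largest integer such that $\kappa^{a^{m+1}}\ge n^{-1/2}$. Then $m\sim\log\log n/\log a$. Let $\mathbf t$ be the complete $a$-ary tree of height $m$. It has $\nu\le a^{m+1}=O(\log n)$ vertices and contains an isometric copy of $\bbB_m$.

List the numbers of children of the vertices of $T_n$ in depth-first order. This list is distributed as $n$ independent copies of $\xi$, conditioned on an event of probability $\bP(\#\tau=n)$. If the corresponding list for $\mathbf t$ appears in it as a block of consecutive terms, then the descendants of some vertex of $T_n$ form a copy of $\mathbf t$.

Before conditioning, each of $\lfloor n/\nu\rfloor$ disjoint blocks equals the list for $\mathbf t$ with probability at least $\kappa^\nu\ge n^{-1/2}$, independently of the others. By \eqref{eq:GW}, the probability that $T_n$ contains no copy of $\mathbf t$ is therefore at most
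\[
A_0\,n^{3/2}\big(1-n^{-1/2}\big)^{\lfloor n/\nu\rfloor},
\]
which tends to $0$. On the complementary event, \eqref{eq:bourgain} gives $c_p(T_n)\ge c_p(\bbB_m)\ge\beta_p(\log m)^{1/\bar p}$. Since $\log m\sim\log\log\log n$, the corollary follows. \qed

\end{document}
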